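# Efficient estimation for locally stationary processes with arbitrary memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies parametric estimation for locally stationary linear processes whose memory function $d(u)$ may take any real values. A differenced and trimmed block Whittle estimator is shown to be consistent and asymptotically normal under four moments. For Gaussian processes with parameter curves of Hölder order $s>0$, local asymptotic normality and the minimax efficiency of maximum likelihood are established whenever $(\sup d-s)_++(-\inf d-s)_+<\frac12$. This condition is sharp: whenever it fails, there is a model in which the usual information bound is false. For nonnegative memory the condition reads $s>\sup d-\frac12$, so every Hölder exponent suffices when $0\le d<\frac12$.

## 1. Introduction

Long time series are often strongly dependent, and the strength of the dependence may drift over the observation period. The locally stationary processes of Dahlhaus (1997) describe such data once the spectral density is allowed a pole of time-varying order $2d(u)$. Methods that are local in time or in frequency have been developed by Beran (2009), Roueff and von Sachs (2011) and Arteche and Martins (2025), the last two allowing values of $d$ beyond $\frac12$.

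The parametric theory, with rate $\sqrt T$, is due to Palma and Olea (2010). They state consistency, normality and efficiency of a block Whittle estimator for Gaussian processes with $0<d<\frac12$, twice differentiable parameter curves, and block lengths between $T^{1/2}$ and $T^{2/3}$, up to logarithms. Chan and Palma (2020) extended the central limit theorem to non-Gaussian noise. The efficiency argument of Palma and Olea identifies the Fisher information with the variance of the Whittle score. It does not analyze the likelihood, and so it gives no lower bound for competing estimators.

Likelihood theory is available when only one of the two difficulties is present. For locally stationary processes with bounded spectra, see Dahlhaus (2000), Hirukawa and Taniguchi (2006) and Butucea, Meister and Rohde (2024). For stationary processes with singular spectra, see Dahlhaus (1989), Lieberman, Rosemarin and Rousseau (2012), Cohen et al. (2013), Chong and Mies (2025) and Takabatake, Yu and Zhang (2025). A constant memory parameter in an arbitrary interval is treated by Hualde and Robinson (2011). We know of no proof of local asymptotic normality (LAN) for long memory that varies in time.

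This paper removes the restriction on the range of $d$ and determines exactly how much smoothness the information bound requires. For smooth curves, a modified block Whittle estimator is efficient for every range of $d$, with block lengths $T^a$ for any $\frac14<a<\frac34$. Maximum likelihood is efficient down to an explicit smoothness threshold. At the threshold and below it, the information bound can fail.

Several tools are borrowed. Differencing and tapering follow Hurvich and Chen (2000) and Velasco and Robinson (2000). The moving average matrix is inverted with the symbol smoothing of Bony (1981) and the large-parameter method of Agranovich and Vishik (1964). Discarding perturbations of small rank is familiar from locally Toeplitz matrices (Tilli, 1998).

Section 2 describes the models and states the results, and Section 3 proves them. Section 4 contains final remarks. The auxiliary lemmas are proved in the Appendix.

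## 2. Definitions and main results

### 2.1. Locally stationary processes with arbitrary memory

Let $\{\varepsilon_t\}$ be i.i.d. with mean zero and variance one, and let $\Theta\subset\mathbb R^p$ be compact and convex with nonempty interior. For $u\in[0,1]$ and $|z|<1$, consider the transfer function
$$A_\theta(u,z)=\sum_{j\ge0}\psi_{\theta,j}(u)z^j=(1-z)^{-d_\theta(u)}\exp\{b_\theta(u,z)\}.$$
Write $\overline d$ and $\underline d$ for the supremum and infimum of $d_\theta(u)$ over $\theta$ and $u$. We observe $Y=(Y_{1,T},\dots,Y_{T,T})'$, where
$$Y_{t,T}=\sum_j\psi_{\theta,j}(t/T)\,\varepsilon_{t-j}.\tag{1}$$
In the *type I* model the sum runs over all $j\ge0$, which requires $\overline d<\frac12$. In the *type II* model it runs over $0\le j<t$, and $d$ is unrestricted. Theorems 2.1–2.3 hold for both types.

Put $f_\theta(u,\lambda)=|A_\theta(u,e^{-i\lambda})|^2/2\pi$ and $\nabla\log A_\theta(u,z)=\sum_jg_j(u)z^j$, where $\nabla$ is the gradient in $\theta$. Define
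$$\Gamma(\theta)=\frac1{4\pi}\int_0^1\!\!\int_{-\pi}^{\pi}[\nabla\log f_\theta][\nabla\log f_\theta]'\,d\lambda\,du=\int_0^1\Big(2g_0g_0'+\sum_{j\ge1}g_jg_j'\Big)du.$$

### 2.2. Estimation

Fix an integer $m\ge\max(1,\overline d+5)$. Let $Z_t=(1-B)^mY_{t,T}$ for $m<t\le T$, where $B$ is the backshift operator, and let $f^*_\theta=|1-e^{i\lambda}|^{2m}f_\theta$. Take $M=\lfloor(T-m-N)/S\rfloor+1$ blocks of length $N$ and shift $S$, with centers $t_j=m+S(j-1)+(N+1)/2$, and put $u_j=t_j/T$. Given a taper $h$, set
$$h_{j,t}=h\Big(\frac12+\frac{t-t_j}N\Big),\qquad H_N=\sum_th_{j,t}^2,\qquad I_j(\lambda)=\frac1{2\pi H_N}\Big|\sum_th_{j,t}Z_te^{-i\lambda t}\Big|^2.$$
Let $\varpi_T(\lambda)=\varpi(|\lambda|\log T)$, where $\varpi$ is smooth and nondecreasing, vanishes on $[0,1]$ and equals one on $[2,\infty)$. The Whittle estimator $\tilde\theta_T$ minimizes over $\Theta$ the function
$$\mathcal L_T(\theta)=\frac1{4\pi M}\sum_{j=1}^M\int_{-\pi}^{\pi}\varpi_T(\lambda)\Big\{\log f^*_\theta(u_j,\lambda)+\frac{I_j(\lambda)}{f^*_\theta(u_j,\lambda)}\Big\}d\lambda .$$
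With $\Sigma_\theta=\operatorname{Var}_\theta(Y)$, the Gaussian maximum likelihood estimator $\hat\theta_T$ minimizes over $\Theta$ the function
$$\ell_T(\theta)=\tfrac12\log\det\Sigma_\theta+\tfrac12Y'\Sigma_\theta^{-1}Y.$$

### 2.3. Assumptions

For $s>0$, $C^s$ denotes the Hölder–Zygmund space of bounded functions whose differences of order $\lfloor s\rfloor+1$ and step $x$ are $O(|x|^s)$. For integer $s$ it contains the $s$ times continuously differentiable functions. Derivatives in $\theta$ are written $\partial^\alpha$.

**A1.** The function $b_\theta(u,\cdot)$ is holomorphic in $|z|<1$ and real for real $z$. For some $s>0$, and for all $\alpha$ and $k\ge0$, uniformly in $\theta$ and $z$,
$$\|\partial^\alpha d_\theta\|_{C^s}\le K_\alpha,\qquad\|\partial^\alpha\partial_z^kb_\theta(\cdot,z)\|_{C^s}\le K_{\alpha,k}|1-z|^{-k}.$$

**A2.** Distinct parameters give distinct functions $f_\theta$, and $\Gamma(\theta)$ is positive definite on $\Theta$.

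**A3.** We have $s>\max(\frac23,\overline d)$. The taper $h\not\equiv0$ is Lipschitz on $\mathbb R$, vanishes outside $[0,1]$ and is symmetric about $\frac12$. Moreover, $N\asymp T^a$ and $S=O(T^{a'})$, with $a'<a$ and
$$\frac14<a<1-\frac1{2\min(s,2)}.$$

**A4.** $(\overline d-s)_++(-\underline d-s)_+<\frac12$.

Assumption A3 is used for the Whittle estimator and A4 for the likelihood. For infinitely differentiable curves, neither restricts $d$.

### 2.4. Main results

Let $\theta_0$ be interior to $\Theta$ and put $\Gamma=\Gamma(\theta_0)$. To obtain local uniformity, we let the true parameter be any sequence $\theta_T\to\theta_0$. With $g_j$ evaluated at $\theta_T$, define
$$\Delta_T=\frac1{\sqrt T}\sum_{t=1}^T\Big\{g_0(t/T)(\varepsilon_t^2-1)+\varepsilon_t\sum_{j=1}^{t-1}g_j(t/T)\varepsilon_{t-j}\Big\}.$$
With $g_0$ evaluated at $\theta_0$, put
$$V=\Gamma^{-1}+(E\varepsilon_1^4-3)\,\Gamma^{-1}\Big(\int_0^1g_0g_0'\,du\Big)\Gamma^{-1}.$$

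**Theorem 2.1** (Whittle estimation). *Assume A1–A3 and $E\varepsilon_1^4<\infty$. Then $\tilde\theta_T$ is consistent and*
$$\sqrt T(\tilde\theta_T-\theta_T)=\Gamma^{-1}\Delta_T+o_P(1)\to N(0,V)\quad\text{in distribution.}$$

**Theorem 2.2** (Maximum likelihood). *Assume A1, A2 and A4, and let $\varepsilon_1$ have moments of all orders. Then $\sqrt T(\hat\theta_T-\theta_T)-\Gamma^{-1}\Delta_T\to0$ in $L^q$ for every $q<\infty$. Hence $\sqrt T(\hat\theta_T-\theta_T)\to N(0,V)$, with convergence of all moments.*

**Theorem 2.3** (Efficiency). *Assume A1, A2 and A4, with Gaussian noise, and let $P_\theta$ be the law of $Y$. Under $P_{\theta_0}$ we have $\Delta_T\to N(0,\Gamma)$ and, for every bounded sequence $v_T$,*
$$\log\frac{dP_{\theta_0+v_T/\sqrt T}}{dP_{\theta_0}}=v_T'\Delta_T-\tfrac12v_T'\Gamma v_T+o_P(1).\tag{2}$$
*Let $l\ge0$ be a continuous, symmetric, quasi-convex loss of polynomial growth. Then all estimators $\check\theta_T$ satisfy*
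$$\lim_{c\to\infty}\liminf_{T\to\infty}\sup_{|\theta-\theta_0|\le c/\sqrt T}E_\theta\,l\big(\sqrt T(\check\theta_T-\theta)\big)\ge E\,l\big(N(0,\Gamma^{-1})\big).\tag{3}$$
*Equality holds for $\hat\theta_T$. Under A3, it also holds for $\tilde\theta_T$ when $l$ is bounded.*

**Theorem 2.4** (Sharpness). *Let $s>0$ and $d_1\le d_2$ satisfy*
$$\kappa:=(d_2-s)_++(-d_1-s)_+\ge\tfrac12.$$
*There are a Gaussian type II model satisfying A1 and A2, with $\Theta=[-1,1]$ and $d_1\le d(u)\le d_2$, and a number $v>0$ with $v^2\Gamma(0)<1$, such that*
$$\limsup_{T\to\infty}\ \sup_C|P_0(C)-P_{vT^{-\kappa}}(C)|\ge\tfrac12 .$$
*In particular, (2) fails at $\theta_0=0$.*

**Remark 2.1.** Palma and Olea (2010) allow the actual transfer function to differ from $A_\theta(t/T,\cdot)$ by $O(1/T)$. Theorem 2.1 is unaffected by such a perturbation. For Gaussian noise and $0\le\underline d\le\overline d<\frac12$, so are (2) and (3). Thus, under A1 and A2, the variance in their central limit theorem is indeed the optimal one. Both claims are proved in Section 3.2.

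### 2.5. Illustrations

**Example 2.1.** Take $\exp\{b_\theta(u,z)\}=\sigma_\theta(u)\vartheta_\theta(u,z)/\phi_\theta(u,z)$, where $\sigma_\theta>0$ and the polynomials $\vartheta_\theta,\phi_\theta$ have constant term one and no zeros in $|z|\le1$. This time-varying ARFIMA model satisfies A1 when $d$, $\sigma$ and the coefficients are smooth functions of $\theta$ with values in $C^s$. If $d\ge0$ and $s=2$, then A4 holds precisely when $\overline d<\frac52$.

**Example 2.2.** Let $b=0$ and $d_\theta=\sum_{i=1}^p\theta_i\phi_i$, with smooth, linearly independent $\phi_i$. Then $g_0=0$ and $\Gamma=\frac{\pi^2}6[\int\phi_i\phi_j]$. Theorem 2.2 gives
$$T\int_0^1E\{d_{\hat\theta_T}(u)-d_{\theta_0}(u)\}^2du\to\frac{6p}{\pi^2}.$$
This is the limit in Theorem 2.4 of Palma and Olea (2010), now for any range of $d$.

## 3. Proofs

Throughout, $K$ denotes constants independent of $T$ and $\theta$, the number $\epsilon>0$ is arbitrarily small, and $\delta>0$ is a small constant that may decrease from one statement to the next. For a matrix $X$, $\|X\|$ is the spectral norm and $|X|$ the Hilbert–Schmidt norm. We often drop $\theta$.

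We use standard properties of $C^s$ (Triebel, 1983). It is an algebra, and it is stable under composition with smooth functions. Differences of order $k$ and step $x$ are $O(|x|^{\min(k,s)-\epsilon})$. For $0<\gamma<\min(1,s)$,
$$\|g(\cdot-x)-g\|_{C^{s-\gamma}}\le K|x|^\gamma\|g\|_{C^s}.$$
With a linear extension operator and a cutoff, we extend $d$ and $b$ to $u\in\mathbb R$, constant on $u\le-1$ and on $u\ge2$. This preserves A1 and changes $\overline d$ and $\underline d$ arbitrarily little.

We also use the inequality of Whittle (1960), valid for $q\ge2$ when $E|\varepsilon_1|^{2q}<\infty$, and Sobolev's inequality on a set $D$ equal to $\Theta$ or to a ball of radius at least one:
$$\|\varepsilon'X\varepsilon-\operatorname{tr}X\|_{L^q}\le K|X|,\qquad\sup_D|F|\le K\sum_{|\alpha|\le p+1}\int_D|\partial^\alpha F|.\tag{4}$$

For $1\le\rho\le T$, put $\omega(\xi)=\{\rho^2+4T^2\sin^2(\xi/2T)\}^{1/2}$. This function is 1-Lipschitz, and $|\omega^{(k)}|\le K\omega^{1-k}$. A *symbol* is a function $q(u,\xi)$ with period $2\pi T$ in $\xi$. It acts on $\ell^2(\mathbb Z)$ by
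$$[\operatorname{Op}(q)x]_t=\frac1{2\pi}\int_{-\pi}^\pi e^{i\lambda t}q(t/T,T\lambda)\sum_rx_re^{-i\lambda r}\,d\lambda .$$
Let $\Lambda=\operatorname{Op}(\omega)$, and let $H^\tau$ be $\ell^2(\mathbb Z)$ with the norm $\|x\|_\tau=\|\Lambda^\tau x\|$. "Bounded" always means uniformly in $T$ and $\theta$.

For a function $\mu(u)$ in $C^\sigma$, write $q\in\mathcal S^\mu_\sigma$ if
$$\|\omega(\xi)^{-\mu(\cdot)}\partial_\xi^kq(\cdot,\xi)\|_{C^\sigma}\le K_k\,\omega(\xi)^{-k},\qquad k\ge0,$$
uniformly in $T$, $\theta$ and $\rho$. By the chain rule, such a symbol belongs to $\mathcal S_\sigma^{\mu_*}$ for any constant $\mu_*$ exceeding the supremum of $\mu$ on its support. Fix a smooth function $\varphi$, supported in $[-\frac12,\frac12]$ and equal to one near zero. Let $q^\sharp$ be obtained from $q$ by multiplying its Fourier transform in $u$ by $\varphi(\cdot/\omega(\xi))$.

Functions of $u$ are identified with sequences, or diagonal operators, through $u=t/T$. Cutoffs $\chi$ belong to $C_c^\infty$, and $\chi\prec\tilde\chi$ means that $\tilde\chi=1$ near the support of $\chi$.

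Finally, put $z=e^{-(\rho+i\xi)/T}$, so that $T|1-z|\asymp\omega$, and define $a(u,\xi)=T^{-d(u)}A(u,z)$. By A1, $a\in\mathcal S_s^{-d}$ and $1/a\in\mathcal S_s^d$. If $\Psi$ is the lower triangular matrix $[\psi_{t-r}(t/T)]$, then
$$\mathcal A:=\operatorname{Op}(a)=D^{-1}\mathcal E\Psi\mathcal E^{-1},\qquad D=\operatorname{diag}(T^{d(t/T)}),\quad\mathcal E=\operatorname{diag}(e^{-\rho t/T}).\tag{5}$$

### 3.1. Propositions

Let $J=\{1-T,\dots,T\}$. Let $P$ and $P_+$ be the coordinate projections on $J$ and on $\{1,\dots,T\}$, and let $\Psi_J$ and $\Psi_+$ be the corresponding sections of $\Psi$. Let $G_\alpha$ be the lower triangular matrix on $J$ whose $(t,r)$ entry is the coefficient of $z^{t-r}$ in $(\partial^\alpha A/A)(t/T,z)$.

**Proposition 1.** *Under A1 and A4, $|G_\alpha|\le K\sqrt T$, $\|G_\alpha\|\le K\log^{|\alpha|}T$ and*
$$|\Psi_J^{-1}\partial^\alpha\Psi_J-G_\alpha|\le KT^{1/2-\delta}.$$

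*Proof.* Choose $\gamma\in(0,\frac14)$ so small that $\sigma=s-3\gamma\ge\gamma$ and
$$(\overline d-\sigma)_++(-\underline d-\sigma)_+<\tfrac12-3\gamma,\tag{6}$$
and fix $\rho$ as in Lemma 4. The ratio $\partial^\alpha A/A$ is a polynomial in the $\theta$-derivatives of $b-d\log(1-z)$. It is therefore bounded in the Hardy space of the disc, and $q=(\partial^\alpha A/A)/\log^{|\alpha|}T$ belongs to $\mathcal S_s^0$. The first two bounds follow from Parseval's identity and Lemma 1.

By Lemma 2, $q^\sharp-q\in\mathcal S^{-\gamma}_{s-2\gamma}$ and $\mathcal A\operatorname{Op}(q^\sharp)=\operatorname{Op}(aq)+\mathcal R$, where $\mathcal R$ has symbol in $\mathcal S^{-d-\gamma}_{s-2\gamma}$. Since $\mathcal A^{-1}$ and $\operatorname{Op}(aq)$ are lower triangular, (5) gives
$$\mathcal E(\Psi_J^{-1}\partial^\alpha\Psi_J-G_\alpha)\mathcal E^{-1}=(\log T)^{|\alpha|}\,P\{\operatorname{Op}(q^\sharp-q)-\mathcal A^{-1}\mathcal R\}P .$$
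Both $\mathcal E$ and $\mathcal E^{-1}$ are bounded on $J$.

If $X:H^\tau\to H^{\tau'}$ is bounded and $-\frac12<\tau<\tau'<\frac12$, then
$$|PXP|\le KT^{1/2-(\tau'-\tau)/2}.\tag{7}$$
Indeed, pass to a subinterval $[\tau_1,\tau_2]$ of at least half the length that lies on one side of zero. By transposition we may assume $\tau_2\le0$. Then $|PXP|\le K\|\Lambda^{-\tau_2}\|\,|\Lambda^{\tau_1}P|\le KT^{-\tau_2}T^{1/2+\tau_1}$. This disposes of $\operatorname{Op}(q^\sharp-q):H^{-\gamma}\to H^0$.

It remains to bound $P\mathcal A^{-1}\mathcal RP$. Call $X$ *remote* if its Hilbert–Schmidt norm from $H^0$ to $H^\sigma$ is at most $KT^{(-\underline d-\sigma)_+}$. For such $X$, Lemma 4 and (6) give $|\mathcal A^{-1}X|\le KT^{1/2-2\gamma}$. By Lemma 3, $(1-\chi)\mathcal RP$ is remote if $\chi=1$ near $[-1,1]$. By a partition of unity, it therefore suffices to treat $\mathcal A^{-1}\chi_0\mathcal R$, where $\chi_0$ is supported in an open interval on which $|d-d_*|\le\gamma/8$ for a constant $d_*$.

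Take $\chi_0\prec\dots\prec\chi_{n+1}$ supported in this interval, with $n$ chosen below. Put $\mathcal B=\operatorname{Op}((\chi_{n+1}/a)^\sharp)$. By Lemma 2, $\mathcal{AB}=\chi_{n+1}+\mathcal K$, where $\mathcal K$ has symbol in $\mathcal S^{-\gamma}_{s-2\gamma}$. Define $U_0=\mathcal R$ and $U_{j+1}=-\mathcal K\chi_jU_j$. Then $\mathcal A^{-1}\chi_jU_j=\mathcal B\chi_jU_j+\mathcal A^{-1}U_{j+1}$, and hence
$$\mathcal A^{-1}\chi_0\mathcal R=\sum_{j<n}\mathcal B\chi_jU_j+\mathcal A^{-1}\Big\{\chi_nU_n+\sum_{j<n}(1-\chi_{j+1})U_{j+1}\Big\}.\tag{8}$$

Let $\tau$ be the point of $[-\sigma,\sigma]$ nearest to $d_*$, so that $|\tau-d_*|<\frac12-3\gamma$. By Lemma 1, the maps
$$\chi_jU_j:H^{\tau-d_*-3\gamma/4}\to H^\tau,\qquad\mathcal B:H^\tau\to H^{\tau-d_*-\gamma/4}$$
are bounded. Thus (7) applies to the first sum in (8).

The operator in braces is remote. By Lemma 1, each $U_j$ has norm at most $KT^{(-\underline d-\sigma)_+}$ from $H^0$ to $H^{-\sigma}$. Lemma 3 then shows that $(1-\chi_{j+1})\mathcal K\chi_jU_j$ is remote. Finally, $\chi_nU_n$ is, up to sign, $\chi_0\mathcal R$ followed by $n$ factors $\chi_j\mathcal K$. Each factor gains $\gamma$ in Sobolev order within $[-\sigma,\sigma]$. So $\lceil\sigma/\gamma\rceil$ factors map $H^{-\sigma}$ to $H^0$, and as many map $H^0$ to $H^\sigma$. On $H^0$, write $\chi_j\mathcal K=\chi_j\Lambda^{-\gamma}\cdot\Lambda^\gamma\mathcal K$. For $k>1/\gamma$, the Schatten $k$-norm of $\chi_j\Lambda^{-\gamma}$ satisfies
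$$\|\chi_j\Lambda^{-\gamma}\|_{S_k}^k\le\sum_t|\chi_j(t/T)|^k\cdot\frac1{2\pi}\int_{-\pi}^\pi\omega(T\lambda)^{-\gamma k}d\lambda\le K.$$
The first inequality follows by interpolation between $k=2$ and $k=\infty$ (cf. Simon, 2005, Theorem 4.1). By Hölder's inequality, a product of $\lceil1/\gamma\rceil$ factors has bounded Hilbert–Schmidt norm. Take $n=2\lceil\sigma/\gamma\rceil+\lceil1/\gamma\rceil$. ∎

Write $Y=L\varepsilon$, where $L$ has columns indexed by $r\le T$; in type II those with $r\le0$ vanish. Put $W=\Sigma^{-1/2}L$, so that $WW'=I$, and $\Xi_\alpha=\Sigma^{-1/2}(\partial^\alpha\Sigma)\Sigma^{-1/2}$. For the first derivative $\partial_i$ write $\Xi_i$, and let $G_i$ be the section of the corresponding $G_\alpha$ to $\{1,\dots,T\}$, padded with zeros. By (5) and Lemmas 4 and 5, the norms of $\Psi_+^{-1}$, $\Sigma^{-1}$ and $\partial^\alpha\Sigma$ are at most $T^K$.

**Proposition 2.** *Under A1 and A4, $|W'\Xi_iW-G_i-G_i'|\le KT^{1/2-\delta}$, and $|\Xi_\alpha|\le KT^{1-\delta}$ for $|\alpha|\ge2$. In particular, $|\Xi_i|\le K\sqrt T$ and $\|\Xi_i\|\le KT^{1/2-\delta}$.*

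*Proof.* We first find matrices $\mathcal M_\alpha$ with $\partial^\alpha L=L\mathcal M_\alpha$. In type II take $\mathcal M_\alpha=\Psi_+^{-1}\partial^\alpha\Psi_+$, a section of the matrix in Proposition 1.

In type I, write $L=P_+[U,\Psi_J]$. Here $U$ has rows in $J$ and columns $r\le-T$, with entries $\psi_{t-r}(t/T)$ for $t\ge1$ and zero otherwise. Let $\mathcal M_\alpha$ have rows $\Psi_J^{-1}[\partial^\alpha U,\partial^\alpha\Psi_J]$ on $J$ and zero rows elsewhere. Since $\overline d<\frac12$, Lemma 5 gives $|D^{-1}\partial^\alpha U|\le KT^\epsilon$. Then (5) and Lemma 4 give
$$|\Psi_J^{-1}\partial^\alpha U|\le KT^{\overline d_++2\epsilon}\le KT^{1/2-\delta}.$$

In both types, $\mathcal M_\alpha$ is within $KT^{1/2-\delta}$ of $G_\alpha$ or of its section. Hence $|\mathcal M_\alpha|\le K\sqrt T$ and $\|\mathcal M_\alpha\|\le KT^{1/2-\delta}$ for $\alpha\ne0$. With $\mathcal M_0=I$, Leibniz's rule gives
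$$\Xi_\alpha=\sum_{\beta\le\alpha}\binom\alpha\beta W\mathcal M_\beta\mathcal M_{\alpha-\beta}'W',$$
which proves the bound for $|\alpha|\ge2$. Also $W'\Xi_iW=\Pi(\mathcal M_i+\mathcal M_i')\Pi$, where $\Pi=W'W$ is the projection on the row space of $L$. Since $\|G_\alpha\|\le K\log T$ for $|\alpha|=1$, it suffices to show $|\Pi-P_+|\le KT^{1/4}$.

In type II, $\Pi=P_+$. In type I, let $L_-$ consist of the columns $r\le0$ of $L$, and let $s_i$ be the singular values of $\Psi_+^{-1}L_-$. Then
$$|\Pi-P_+|^2=2\sum_i\frac{s_i^2}{1+s_i^2}.$$
We approximate $L_-$ by a matrix of small rank. Keep the columns with $|r|\le\sqrt T$ and delete those with $|r|>T^n$. Divide the others into $O(T^{1/4}\log T)$ blocks of length about $|r|T^{-1/4}$. On each block, replace every row by its Newton polynomial in $r$ of degree less than $n$. By Lemma 5, the error in each entry is at most $KT^{-n/4}|r|^{-1/2}$. The resulting matrix has rank $O(\sqrt T)$, and for large $n$ its distance from $L_-$ is smaller than any prescribed power of $1/T$. As $\|\Psi_+^{-1}\|\le T^K$, we obtain $\sum\min(1,s_i^2)\le K\sqrt T$. ∎

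Let $F$ be the matrix of $m$th differences, so that $Z=FL\varepsilon$. Let $c_j(u)$ be the coefficients of $(1-z)^mA(u,z)$, and let $L^0=[c_{t-r}(t/T)]$, with rows $m<t\le T$ and columns $r\le T$. Put $\Sigma^0=L^0L^{0\prime}$ and $\widehat f(u,k)=\int f^*(u,\lambda)e^{ik\lambda}d\lambda$. By Lemma 5, $\|\partial^\alpha c_j\|_{C^s}\le K(1+j)^{-5}$. Hence $\|\partial^\alpha L^0\|\le K$, $\|\widehat f(\cdot,k)\|_{C^s}\le K(1+|k|)^{-5}$ and
$$\Sigma^0_{t,t-k}=\widehat f(t/T,k)+O\big(T^{-\min(s,1)+\epsilon}(1+|k|)^{-4}\big).\tag{9}$$
The last two estimates also hold for the $\theta$-derivatives.

**Proposition 3.** *Assume A1, and put $R=FL-L^0$ and $\nu=\min(1,s,s+\frac12-\overline d)$.*

(a) *Row $t$ of $\partial^\alpha R$ has norm at most $K(T^{-\nu+\epsilon}+t^{-4})$.*

(b) *If A2 holds and $\nu>0$, then for large $T$ and all $\theta_1,\theta_2\in\Theta$ the eigenvalues $e_i$ of $\Sigma_{\theta_1}^{-1}\Sigma_{\theta_2}$ satisfy*
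$$\sum_i\Big(\frac{e_i-1}{e_i+1}\Big)^2\ge\frac TK|\theta_1-\theta_2|^2.$$

*Proof.* (a) Let $B_u$ shift $u$ back by $1/T$, and let $B_j$ shift $j$ back by one. Row $t$ of $FL$ consists of the numbers $(1-B_uB_j)^m\psi_j(u)$ at $u=t/T$. Expand
$$(1-B_uB_j)^m=\{(1-B_j)+B_j(1-B_u)\}^m.$$
The term without $1-B_u$ gives $L^0$, up to a truncation error $O(t^{-4})$ in type II. By Lemma 5, the term with $(1-B_u)^i$, $i\ge1$, is at most
$$KT^{-\min(i,s)+\epsilon}(1+j)^{\overline d-1-m+i+\epsilon}.$$
Sum the squares over $j\le T$ in type II, and over all $j$ in type I. The resulting norm is at most $KT^{-\min(i,s)+(\overline d-1/2-m+i)_++3\epsilon}\le KT^{-\nu+3\epsilon}$. Derivatives in $\theta$ are treated identically.

(b) By (9) and the convexity of $\Theta$,
$$T^{-1}|\Sigma^0_{\theta_1}-\Sigma^0_{\theta_2}|^2=2\pi\iint(f^*_{\theta_1}-f^*_{\theta_2})^2\,d\lambda\,du+o(|\theta_1-\theta_2|^2),$$
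uniformly. By A2 and compactness, the integral is at least $|\theta_1-\theta_2|^2/K$.

By (a), the matrix $\sum_{|\alpha|\le p+2}\int_\Theta\partial^\alpha R\,\partial^\alpha R'\,d\theta$ has trace at most $KT^{1-2\delta}$. Let $Q$ be its spectral projection for the eigenvalues not exceeding one. Then $|I-Q|\le KT^{1/2-\delta}$. Sobolev's inequality, applied to $R'Qx$ for each vector $x$, gives $\|QR\|+\|Q\partial_iR\|\le K$ for all $\theta$. Therefore
$$\bar\Sigma:=QF\Sigma F'Q=Q(L^0+R)(L^0+R)'Q$$
satisfies $\|\bar\Sigma\|\le K$ and $|\partial_i(\bar\Sigma-\Sigma^0)|\le KT^{1/2-\delta}$. It follows that $|\bar\Sigma_{\theta_1}-\bar\Sigma_{\theta_2}|\ge\sqrt T|\theta_1-\theta_2|/K$.

Put $C=\Sigma_{\theta_1}+\Sigma_{\theta_2}$ and $X=C^{-1/2}(\Sigma_{\theta_2}-\Sigma_{\theta_1})C^{-1/2}$. The eigenvalues of $X$ are $(e_i-1)/(e_i+1)$, and
$$|\bar\Sigma_{\theta_1}-\bar\Sigma_{\theta_2}|\le\|QFC^{1/2}\|^2|X|\le K|X|.\qquad∎$$

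### 3.2. Proof of theorems

Observe that $\Delta_{T,i}=T^{-1/2}(\varepsilon'G_i\varepsilon-\operatorname{tr}G_i)$. By Lemma 5 and (4), dropping the lags $j>n$ changes $\Delta_T$ by $O(n^{-1/2})$ in $L^2$. What remains is a normalized sum of $n$-dependent, uncorrelated vectors with uniformly integrable squares. Hence $\Delta_T\to N(0,\Gamma V\Gamma)$. Similarly,
$$(2T)^{-1}\operatorname{tr}\{(G_i+G_i')(G_j+G_j')\}\to\Gamma_{ij}.\tag{10}$$

**Proof of Theorem 2.1.** For a bounded function $\phi(u,\lambda)$, even in $\lambda$, put
$$J_T(\phi)=\frac1M\sum_j\int\phi(u_j,\lambda)\{I_j(\lambda)-f^*_{\theta_T}(u_j,\lambda)\}d\lambda .$$
Let $\widehat\phi(u,k)=(2\pi)^{-1}\int\phi(u,\lambda)e^{ik\lambda}d\lambda$. The part of $J_T(\phi)$ involving $I_j$ equals $Z'\Phi Z/T$, where
$$\Phi_{t,t-k}=\frac T{MH_N}\sum_jh_{j,t}h_{j,t-k}\widehat\phi(u_j,k).$$
Parseval's identity gives $\|\Phi\|\le K\sup|\phi|$. We claim that, with $X=L^{0\prime}\Phi L^0$,
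$$J_T(\phi)=T^{-1}(\varepsilon'X\varepsilon-\operatorname{tr}X)+r_T,\qquad E|r_T|\le KT^{-1/2-\delta}\sup|\phi|.\tag{11}$$

Under A3 we have $\nu>\frac12$. By Proposition 3(a) and the Cauchy–Schwarz inequality, applied for each $t$, replacing $Z$ by $L^0\varepsilon$ produces an error of the size allowed in (11). This step uses only the $L^2$ norms of the variables $Z_t-(L^0\varepsilon)_t$, which proves the first claim of Remark 2.1.

Next we compute the mean of the periodogram of $L^0\varepsilon$ from (9). Write
$$2h_{j,t}h_{j,t-k}=h_{j,t}^2+h_{j,t-k}^2-(h_{j,t}-h_{j,t-k})^2,$$
and note that $\sum_t(h_{j,t}-h_{j,t-k})^2\le Kk^2/N$. By the symmetry of $h$, only second differences of $\widehat f(\cdot,k)$ about $u_j$ contribute to the remaining error. The mean therefore differs from $f^*_{\theta_T}(u_j,\lambda)$ by at most
$$KT^\epsilon\{T^{-\min(s,1)}+N^{-2}+(N/T)^{\min(s,2)}\}\le KT^{-1/2-\delta}.$$
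This proves (11).

Let $\bar{\mathcal L}_T$ be $\mathcal L_T$ with $f^*_{\theta_T}(u_j,\cdot)$ in place of $I_j$. Every derivative of $\varpi_T/f_\theta^*$ in $\theta$ and $\lambda$ is bounded in $C^s$ by a power of $\log T$. Since $|X|\le K\sqrt T\sup|\phi|$, (4) and (11) give
$$\sup_\Theta|\partial^\alpha(\mathcal L_T-\bar{\mathcal L}_T)|=o_P(1)\quad\text{for all }\alpha.$$
With $x=f_{\theta_T}/f_\theta$ evaluated at $(u_j,\lambda)$,
$$\bar{\mathcal L}_T(\theta)-\bar{\mathcal L}_T(\theta_T)=\frac1{4\pi M}\sum_j\int\varpi_T\,(x-1-\log x)\,d\lambda .$$
By Fatou's lemma and A2, this has a positive lower limit along any sequence $\theta\to\theta_1\ne\theta_0$. Consistency follows. For $\theta$ near $\theta_0$ we have $x\le K|\lambda|^{-1/2}$, and the $\theta$-derivatives of $\log f_\theta$ are $O(1+|\log|\lambda||)$. By dominated convergence, $\nabla^2\bar{\mathcal L}_T\to\Gamma$ along every sequence tending to $\theta_0$.

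It remains to treat the score $\partial_i\mathcal L_T(\theta_T)=J_T(\phi)/4\pi$, where $\phi=\varpi_T\partial_i(1/f^*)$. Both $\|\widehat\phi(\cdot,k)\|_{C^s}$ and $|\Phi_{t,t-k}|$ are at most $K(1+|k|)^{-5}\log^KT$. For $2N\le t\le T-2N$,
$$\frac T{MH_N}\sum_jh_{j,t}h_{j,t-k}=1+O\Big(\frac SN+\frac NT+\frac{|k|}N\Big),$$
so that $\Phi_{t,t-k}=\widehat\phi(t/T,k)+O(T^{-\delta}(1+|k|)^{-4})$.

Now freeze the coefficients of $L^0$ at $t/T$ as well. For $3N\le t\le T-3N$, row $t$ of $X$ is then within $O(T^{-\delta})$ of the sequence of Fourier coefficients of $2\pi f^*\phi=-2\pi\varpi_T\partial_i\log f$ at $u=t/T$. The other rows have total squared norm $O(N\log^KT)$. The Fourier coefficients of $\partial_i\log f$ are the $i$th components of $2g_0$ and $g_{|k|}$, and $\varpi_T\to1$. Hence
$$|X+2\pi(G_i+G_i')|=o(\sqrt T).$$
By (4) and (11), $\sqrt T\nabla\mathcal L_T(\theta_T)=-\Delta_T+o_P(1)$. Taylor's formula completes the proof. ∎

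**Proof of Theorem 2.2.** Write $\theta=\theta_T+v/\sqrt T$, and put $\zeta=\Sigma_{\theta_T}^{-1/2}Y=W\varepsilon$. Take $\delta$ from Proposition 2 and let $\eta=\delta/(p+4)$.

*The region $|v|\ge T^\eta$.* Let $C=\Sigma_{\theta_T}^{1/2}\Sigma_\theta^{-1}\Sigma_{\theta_T}^{1/2}$, with eigenvalues $e_i\le T^K$. Let $\bar C$ have the same eigenvectors and the eigenvalues $\bar e_i=\min(e_i,\log^2T)$. Then
$$2\{\ell_T(\theta)-\ell_T(\theta_T)\}\ge\zeta'(\bar C-I)\zeta-\log\det C .$$
For large $T$ we have $\bar e_i-1-\log e_i\ge(\bar e_i-1)^2/(2\log^2T)$. So the right side has mean at least $|\bar C-I|^2/(2\log^2T)$, and Proposition 3(b) gives $|\bar C-I|^2\ge T^{2\eta}/K$. By (4) and Markov's inequality, the right side exceeds one except with probability $O(T^{-n})$, for every $n$ and uniformly in $\theta$.

Since $|\nabla\ell_T|\le T^K(1+|Y|^2)$, a union bound over a net of polynomial size extends this to the whole region. Thus, for every $n$,
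$$P(\sqrt T|\hat\theta_T-\theta_T|\ge T^\eta)=O(T^{-n}).\tag{12}$$

*The region $|v|\le T^\eta$.* Put
$$X=\Sigma_{\theta_T}^{-1/2}\Sigma_\theta\Sigma_{\theta_T}^{-1/2}-I,\qquad X_1=T^{-1/2}\sum_iv_i\Xi_i(\theta_T).$$
Integrating the derivative of $\log x'\Sigma x$ along the segment from $\theta_T$ to $\theta$, Proposition 2 gives $\|X\|\le KT^{\eta-\delta}$. It then gives $|\partial_vX|\le K$, $\|\partial_vX\|\le KT^{-\delta}$, and $|\partial_v^\alpha X|\le KT^{-\delta}$ for $|\alpha|\ge2$. Consequently the matrix
$$X_2=(I+X)^{-1}-I+X_1=X_1-X+X(I+X)^{-1}X$$
and each of its $v$-derivatives have Hilbert–Schmidt norm at most $KT^{2\eta-\delta}$. Moreover,
$$\log\det(I+X)+\operatorname{tr}\{(I+X)^{-1}-I\}=\tfrac12|X_1|^2+O(T^{3\eta-\delta}).$$
Define
$$\Delta^*_{T,i}=\frac{\zeta'\Xi_i\zeta-\operatorname{tr}\Xi_i}{2\sqrt T},\qquad\Gamma_{T,ij}=\frac{\operatorname{tr}(\Xi_i\Xi_j)}{2T}.$$
Applying both inequalities in (4) to $\zeta'X_2\zeta-\operatorname{tr}X_2$, we obtain
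$$\ell_T(\theta)-\ell_T(\theta_T)=-v'\Delta_T^*+\tfrac12v'\Gamma_Tv+r_T(v),\tag{13}$$
where $\sup_{|v|\le T^\eta}|r_T(v)|\to0$ in every $L^q$. By Proposition 2, (4) and (10), $\Gamma_T\to\Gamma$ and $\Delta_T^*-\Delta_T\to0$ in every $L^q$.

Put $\hat v=\sqrt T(\hat\theta_T-\theta_T)$ and $v^*=\Gamma_T^{-1}\Delta_T^*$. By (12) and (4), both lie in the ball $|v|\le T^\eta$ except with probability $O(T^{-n})$. When they do, (13) gives
$$(\hat v-v^*)'\Gamma_T(\hat v-v^*)\le4\sup|r_T|.$$
Since $|\hat v|\le K\sqrt T$ always, the theorem follows. ∎

**Proof of Theorem 2.3.** For Gaussian noise, $V=\Gamma^{-1}$ and (13) with $\theta_T=\theta_0$ gives (2). The Hájek–Le Cam theorem states that (2) implies (3); see Ibragimov and Has'minskii (1981, Theorem II.12.1). Equality follows from Theorems 2.1 and 2.2, since these hold along every sequence $\theta_T\to\theta_0$.

For the second claim of Remark 2.1, let the perturbed process be $(L+R_0)\varepsilon$, with $|R_0|\le KT^{-1/2}$. If $d\ge0$, then (5) and Lemma 4 give $\|\Sigma^{-1/2}\|\le\|\Psi_+^{-1}\|\le KT^{\overline d+\epsilon}$. Since $\overline d<\frac12$, it follows that $|\Sigma^{-1/2}R_0|\to0$. The total variation distance between the two Gaussian laws therefore tends to zero uniformly in $\theta$. So (2), and with it (3), carries over. ∎

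**Proof of Theorem 2.4.** Let
$$w_k(u)=\sum_{j\ge k}2^{-js}\cos(2\pi2^ju).$$
These functions are bounded in $C^s$ and tend uniformly to zero as $k\to\infty$. We take $T=2^n$. The term $j=n-1$ of $w_k(t/T)$ is then $2^sT^{-s}(-1)^t$, and all other terms have frequencies in $[0,\pi/2]$ modulo $2\pi$.

The model is $A_\theta=e^{\theta w}A_0$, with $w=w_{k_0}$ and $A_0$ chosen below. It satisfies A2, with $\Gamma=2\int w^2$. Let $\mathcal A$ be the operator (5) for $A_0$. Call a sequence *smooth* if its $H^k$ norm is $O(\sqrt T)$ for every $k$. Its $k$th differences are then $O(T^{-k})$.

*Step 1: reduction.* Suppose that, along a subsequence, there are vectors $x$, supported in $[1,T]$, and $y$, supported in $t\le T$, such that
$$\|\mathcal A^{-1}x\|+\|\mathcal A'y\|\le K,\qquad x_ty_t=T^{\kappa+s-1}(-1)^tF_t,\tag{14}$$
where $F$ is smooth and $|\sum_tF_t|\ge T/K$.

Summation by parts shows that $\sum(-1)^tF_t$ is smaller than any power of $1/T$. Up to such an error, $\sum(-1)^tF_tw(t/T)$ equals $2^sT^{-s}\sum F_t$. It also gives $|\sum(-1)^tF_tg(t/T)|\le KT^{1-s}\|g\|_{C^s}$ for any $g$, which we apply to $g=e^{\theta w}-1-\theta w$. For $\theta=vT^{-\kappa}$ we obtain
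$$|y'e^{\theta w}x|\ge v/K+o(1),$$
with $K$ independent of $k_0$ and $v$.

By (5), the statistic $y'P_+\mathcal ED^{-1}Y$ is centered Gaussian with standard deviation of order $\|P_+\mathcal A'e^{\theta w}y\|$. This is at most $K$ when $\theta=0$. When $\theta=vT^{-\kappa}$, it is at least $|y'e^{\theta w}x|/\|\mathcal A^{-1}x\|\ge v/K+o(1)$. Choose $v$ so large that the two laws are at distance at least $\frac12$, and then $k_0$ so large that $v^2\Gamma<1$. If (2) held, the upper limit of the distance would be at most that between $N(0,1)$ and $N(v\Gamma^{1/2},1)$, which is less than $\frac12$.

It remains to construct $x$ and $y$. For $\phi\in C_c^\infty(0,1)$ write $\check\phi_t=(-1)^t\phi(t/T)$. If $q\in\mathcal S_s^\mu$ does not depend on $u$ and $\mu$ is constant, the rapid decay of the Fourier transform of $\phi$ gives, for $\pi/2\le|\lambda|\le\pi$,
$$\|\operatorname{Op}(q)\phi\|\le KT^{1/2},\qquad\|\operatorname{Op}(q)(\phi e^{i\lambda t})\|\le KT^{\mu+1/2}.\tag{15}$$
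The same bounds hold for the transpose.

*Step 2: one term of $\kappa$ vanishes.* Take $A_0=(1-z)^{-d}$, where $d=d_2$ or $d=d_1$ satisfies $|d|=\kappa+s$. If $d>0$, put $x=T^{-1/2}\phi$ and $y=T^{d-1/2}\check\phi$. If $d<0$, put $x=T^{-d-1/2}\check\phi$ and $y=T^{-1/2}\phi$. Then (15) gives (14), with $F=\phi^2$.

*Step 3: both terms are positive.* Now $\kappa=d_2-d_1-2s$. Let $d(u)$ be smooth and nondecreasing, equal to $d_1$ for $u\le\frac13$ and to $d_2$ for $u\ge\frac23$. Take cutoffs $\phi\prec\chi$ supported in $(\frac23,1)$, with $\phi\ge0$ and $\phi\not\equiv0$. Put $\tilde w=\chi w_{k_1}$ and
$$A_0(u,z)=(1-z)^{-d(u)}\{1+\tilde w(u)\cos\log(1-z)\}.$$
For large $k_1$, A1 holds with constants independent of $k_1$, so $\rho$ can be fixed independently of $k_1$. We have $\mathcal A=\mathcal A_0+\tilde w\mathcal A_1$, where $\mathcal A_0$ has symbol $\{T(1-z)\}^{-d(u)}$ and $\mathcal A_1$ has symbol $\{T(1-z)\}^{-d_2}\cos\log(1-z)$. Define
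$$\beta=(\mathcal A')^{-1}\mathcal A_1'\phi,\qquad y=T^{d_2-1/2}(\check\phi-2^sT^{-s}\beta).$$
The product $\tilde w\check\phi$ is $2^sT^{-s}\phi$ plus terms $\phi e^{i\lambda t}$ with $\pi/2\le|\lambda|\le\pi$ and summable coefficients. Hence (15) gives $\|\mathcal A'y\|\le K$. By Lemma 4 and duality, $\beta$ is supported in $t\le T$ and $\|\beta\|\le K_0\sqrt T$, with $K_0$ independent of $k_1$. It satisfies
$$\mathcal A_0'\beta=\mathcal A_1'(\phi-\tilde w\beta).\tag{16}$$

Let $\phi_1\prec\chi_2\prec\chi_1$ be supported in $(0,\frac13)$, and let $\mathcal C$ have symbol $\{T(1-z)\}^{-d_1}$. By (16),
$$g:=\mathcal C'\chi_1\beta=\mathcal A_1'(\phi-\tilde w\beta)-\mathcal A_0'(1-\chi_1)\beta .$$
Lemma 3, transposed, shows that $\chi_2g$ is smooth. Since $\|g\|_{d_1}\le K\sqrt T$, it also shows that $\phi_1(\mathcal C')^{-1}(1-\chi_2)g$ is smooth. Hence $\phi_1\beta=\phi_1(\mathcal C')^{-1}g$ is smooth.

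Put $x=T^{-d_1-1/2}\check\phi_1$ and $x_0=\mathcal C^{-1}x$. By (15), $\|x_0\|\le K$, and $\|x\|_{-k}+\|x_0\|_{-k}=O(T^{-d_1-k})$ for every $k$. By Lemma 3, both $(1-\chi_2)x_0$ and
$$(\mathcal A-\mathcal C)\chi_2x_0=(1-\chi_1)(\mathcal A-\mathcal C)\chi_2x_0$$
are smaller than any power of $1/T$. So is $\mathcal Ax_0-x$, and therefore $\|\mathcal A^{-1}x\|\le K$. Thus (14) holds with $F=-2^s\phi_1\beta$, and it remains to choose $\phi_1$ so that $|\sum F_t|\ge T/K$.

Regard $\beta$ as a step function on $[0,1]$. Along a subsequence it converges weakly in $L^2$ to some $\beta_\infty$, and $e^{i\log T}$ converges to some $e^{i\tau}$. It suffices to show that $\beta_\infty$ does not vanish identically on $(0,\frac13)$.

Suppose that it does. Pair (16) with an arbitrary $\phi_1$ and let $T\to\infty$. We have $T(1-z)\to\rho+i\xi$, and the symbol $(\rho+i\xi)^{-d}$ has kernel $e^{-\rho u}u^{d-1}/\Gamma(d)$ for $u>0$; here and in the next display $\Gamma$ is the gamma function. We obtain, for $0<r<\frac13$,
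$$\int_{1/3}^1e^{-\rho u}\beta_\infty(u)\frac{(u-r)^{d(u)-1}}{\Gamma(d(u))}du=\operatorname{Re}\frac{e^{i\tau}}{\Gamma(d_2+i)}\int_{2/3}^1e^{-\rho u}(\phi-\tilde w\beta_\infty)(u)\,(u-r)^{d_2-1+i}du .$$
Both sides are analytic in $r<\frac13$, so the identity holds for all such $r$. Multiply by $|r|^{1-d_2}$ and let $r\to-\infty$. The left side converges, by dominated convergence. The right side equals
$$\operatorname{Re}(c|r|^i)\int e^{-\rho u}(\phi-\tilde w\beta_\infty)\,du+o(1),\qquad c\ne0,$$
which converges only if the integral vanishes. That is impossible for large $k_1$, because $\int|\tilde w\beta_\infty|\le K_0\sup|\tilde w|$. ∎

## 4. Final remarks

The matrix $\Gamma$ is the true information bound for locally stationary Gaussian processes of any memory, provided that A4 holds, and A4 cannot be weakened. The smoothness requirement is a property of the likelihood that the Whittle score does not reveal. For a constant $d<-s-\frac12$ and $s>\frac23$, the Whittle estimator in the model of Theorem 2.4 has asymptotic variance $\Gamma^{-1}$, although parameters at distance $o(T^{-1/2})$ can be told apart along a subsequence.

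Some limitations should be noted. Assumption A1 is weaker than the conditions of Palma and Olea (2010) in $u$ and in $d$, but it requires a causal, invertible transfer function that is smooth in $\theta$ and in $\lambda\ne0$. Assumption A3 is not claimed to be optimal. For non-Gaussian noise we prove asymptotic normality only, and adaptation to the noise distribution remains open.

## Appendix

**Lemma 1.** *Let $q\in\mathcal S_\sigma^\mu$, with $\mu$ constant. Then $\operatorname{Op}(q):H^{\tau+\mu}\to H^\tau$ is bounded for $|\tau|<\sigma$, and $\operatorname{Op}(q^\sharp):H^{\tau+\mu}\to H^\tau$ is bounded for every $\tau$. The bounds are uniform in $\rho$.*

*Proof.* Let $\mathcal P_k$ be the Fourier multipliers of a smooth dyadic partition of unity, with $\mathcal P_k$ supported in $2^{k-1}\le\omega\le2^{k+1}$. Two integrations by parts bound the $(t,r)$ entry of $\operatorname{Op}(q)\mathcal P_k$ by
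$$K2^{k\mu}\,\frac{2^k}T\Big(1+\frac{2^k|t-r|}T\Big)^{-2}.$$
By Schur's test, $\|\operatorname{Op}(q)\mathcal P_k\|\le K2^{k\mu}$.

Let $|l-k|\ge4$ and $n=\max(l,k)$. Since $\omega$ is 1-Lipschitz, frequencies of $q(\cdot,\xi)$ below $2^{n-2}$ do not contribute to $\mathcal P_l\operatorname{Op}(q)\mathcal P_k$. Removing them with a smooth filter gains a factor $K2^{-n\sigma}$ in the supremum norms of $q$ and its $\xi$-derivatives, by Jackson's inequality. Hence, for all $l$ and $k$,
$$2^{l\tau}\|\mathcal P_l\operatorname{Op}(q)\mathcal P_k\|2^{-k(\tau+\mu)}\le K2^{-(\sigma-|\tau|)|l-k|},$$
and the first claim follows by summation. For $q^\sharp$, the blocks with $|l-k|\ge4$ vanish. ∎

**Lemma 2.** *Let $q_i\in\mathcal S_s^{\mu_i}$, $i=1,2$, and $0<2\gamma<\min(1,s)$. Then $\operatorname{Op}(q_1)\operatorname{Op}(q_2^\sharp)=\operatorname{Op}(q_1q_2+q_3)$, with $q_3\in\mathcal S^{\mu_1+\mu_2-\gamma}_{s-2\gamma}$.*

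*Proof.* Applying $\operatorname{Op}(q_1)$ to $e^{i\xi u}q_2^\sharp(u,\xi)$ gives
$$q_3(u,\xi)=\int k(u,\xi;x)\{q_2(u-x,\xi)-q_2(u,\xi)\}dx,$$
where
$$k(u,\xi;x)=\frac1{2\pi}\int q_1(u,\xi+\eta)\,\varphi\big(\eta/\omega(\xi)\big)\,e^{i\eta x}d\eta .$$
On the support of the integrand, $\omega(\xi+\eta)\asymp\omega(\xi)$. Integration by parts gives, for all $j$ and $n$,
$$\|\omega^{-\mu_1}\partial_\xi^jk(\cdot,\xi;x)\|_{C^s}\le K\omega^{1-j}(1+\omega|x|)^{-n}.$$
For $|x|\le\omega^{-1/2}$, we have $\|\omega^{\mu_2(\cdot-x)-\mu_2}-1\|_{C^{s-2\gamma}}\le K|x|^{2\gamma}\log\omega$, because $C^{s-2\gamma}$ is an algebra. Therefore
$$\|\omega^{-\mu_2}\partial_\xi^j\{q_2(\cdot-x,\xi)-q_2(\cdot,\xi)\}\|_{C^{s-2\gamma}}\le K|x|^{2\gamma}(1+\log\omega)\,\omega^{-j}.$$
For $|x|>\omega^{-1/2}$, this norm is at most $K\omega^K$, which the decay of $k$ absorbs. Integration in $x$ gains the factor $\omega^{-2\gamma}(1+\log\omega)\le K\omega^{-\gamma}$. ∎

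**Lemma 3.** *Fix $\rho$. If $q\in\mathcal S_\sigma^\mu$ and $\chi\prec\tilde\chi$, then $(1-\tilde\chi)\operatorname{Op}(q)\chi$ has bounded Hilbert–Schmidt norm from $H^{-n}$ to $H^\tau$, for all $n\ge0$ and $|\tau|<\sigma$.*

*Proof.* Only lags $|t-r|\ge cT$ occur, for some $c>0$. We may therefore multiply the entries of $\operatorname{Op}(q)$ by $1-\varphi((t-r)/cT)$. This subtracts from $q$ its convolution in $\xi$ with a Schwartz function of integral one whose higher moments all vanish. By Taylor's formula, the new symbol lies in $\mathcal S_\sigma^{-n'}$ for every $n'$. By Lemma 1, it suffices to show that $\chi:H^{-n}\to H^{-k}$ is Hilbert–Schmidt with bounded norm for large $k$. This holds because
$$|\Lambda^n\chi\Lambda^{-k}|^2\le KT\int_{-\pi}^\pi\omega(T\lambda)^{2n-2k}d\lambda\le K\qquad(k\ge n+1).\qquad∎$$

**Lemma 4.** *Assume A1 and let $0<\sigma<s$. There is a $\rho$ such that, for $T\ge\rho$, the operator $\mathcal A$ has a lower triangular inverse on $\ell^2(\mathbb Z)$, and $\mathcal A^{-1}:H^\tau\to H^{\tau-\overline d-\epsilon}$ is bounded for $|\tau|\le\sigma$.*

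*Proof.* Put $\mathcal B=\operatorname{Op}((1/a)^\sharp)$. By Lemmas 1 and 2, $\mathcal{AB}=I+\mathcal K$, with $\mathcal K:H^{\tau-\gamma}\to H^\tau$ bounded for some $\gamma>0$. Since $\omega\ge\rho$, the norm of $\mathcal K$ on $H^\tau$ is at most $K\rho^{-\gamma}$, which is at most $\frac12$ for large $\rho$. Thus $\mathcal B(I+\mathcal K)^{-1}$ is a right inverse of $\mathcal A$, and Lemma 1 gives the stated bound.

Suppose that $x\in\ell^2$ and $(\mathcal Ax)_t=0$ for $t\le t_0$. On the rows $t\le-T$, $\mathcal A$ is a convolution with a causal inverse, because $A(-1,\cdot)$ has no zeros in the disc. Hence $x_t=0$ for $t\le\min(t_0,-T)$. As the diagonal entries of $\mathcal A$ are nonzero, induction gives $x_t=0$ for all $t\le t_0$. So $\mathcal A$ is injective and its inverse is lower triangular. ∎

**Lemma 5.** *Assume A1, and let $\psi_j^{(k)}$ be the $k$th backward difference of $\psi_j$ in $j$. Then*
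$$|\partial^\alpha\psi_j^{(k)}(u)|\le K(1+j)^{d(u)-1-k+\epsilon},\qquad\|\partial^\alpha\psi_j^{(k)}\|_{C^s}\le K(1+j)^{\overline d-1-k+\epsilon},$$
*and $\|g_j\|_{C^s}\le K/(1+j)$.*

*Proof.* The number $\psi_j^{(k)}$ is the coefficient of $z^j$ in $(1-z)^kA$. For $j\ge1$, apply Cauchy's formula on $|z|=e^{-1/j}$ and integrate by parts $n$ times. For large $n$, the first quantity is at most
$$Kj^{-n}\int_{-\pi}^{\pi}(j^{-1}+|\lambda|)^{k-d(u)-n-\epsilon}d\lambda\le Kj^{d(u)-1-k+\epsilon}.$$
The same computation with $C^s$ norms gives the second bound. Applied to $\nabla b$, for which no $\epsilon$ is lost, it gives the third, since $-\log(1-z)$ has coefficients $1/j$. ∎

## References

Agranovich, M. S. and Vishik, M. I. (1964). Elliptic problems with a parameter and parabolic problems of general type. *Russian Math. Surveys* **19** 53–157.

Arteche, J. and Martins, L. F. (2025). Local Whittle estimation in time-varying long memory series. *J. Time Series Anal.* **46** 647–673.

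Beran, J. (2009). On parameter estimation for locally stationary long-memory processes. *J. Statist. Plann. Inference* **139** 900–915.

Bony, J.-M. (1981). Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires. *Ann. Sci. École Norm. Sup.* **14** 209–246.

Butucea, C., Meister, A. and Rohde, A. (2024). Asymptotic equivalence of locally stationary processes and bivariate Gaussian white noise. arXiv:2410.05751.

Chan, N. H. and Palma, W. (2020). On the estimation of locally stationary long-memory processes. *Statist. Sinica* **30** 111–134.

Chong, C. H. and Mies, F. (2025). Likelihood asymptotics of stationary Gaussian arrays. arXiv:2502.09229.

Cohen, S., Gamboa, F., Lacaux, C. and Loubes, J.-M. (2013). LAN property for some fractional type Brownian motion. *ALEA* **10** 91–106.

Dahlhaus, R. (1989). Efficient parameter estimation for self-similar processes. *Ann. Statist.* **17** 1749–1766.

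Dahlhaus, R. (1997). Fitting time series models to nonstationary processes. *Ann. Statist.* **25** 1–37.

Dahlhaus, R. (2000). A likelihood approximation for locally stationary processes. *Ann. Statist.* **28** 1762–1794.

Hirukawa, J. and Taniguchi, M. (2006). LAN theorem for non-Gaussian locally stationary processes and its applications. *J. Statist. Plann. Inference* **136** 640–688.

Hualde, J. and Robinson, P. M. (2011). Gaussian pseudo-maximum likelihood estimation of fractional time series models. *Ann. Statist.* **39** 3152–3181.

Hurvich, C. M. and Chen, W. W. (2000). An efficient taper for potentially overdifferenced long-memory time series. *J. Time Series Anal.* **21** 155–180.

Ibragimov, I. A. and Has'minskii, R. Z. (1981). *Statistical Estimation: Asymptotic Theory*. Springer, New York.

Lieberman, O., Rosemarin, R. and Rousseau, J. (2012). Asymptotic theory for maximum likelihood estimation of the memory parameter in stationary Gaussian processes. *Econometric Theory* **28** 457–470.

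Palma, W. and Olea, R. (2010). An efficient estimator for locally stationary Gaussian long-memory processes. *Ann. Statist.* **38** 2958–2997.

Roueff, F. and von Sachs, R. (2011). Locally stationary long memory estimation. *Stochastic Process. Appl.* **121** 813–844.

Simon, B. (2005). *Trace Ideals and Their Applications*, 2nd ed. Amer. Math. Soc., Providence.

Takabatake, T., Yu, J. and Zhang, C. (2025). Optimal estimation for general Gaussian processes. arXiv:2509.04987.

Tilli, P. (1998). Locally Toeplitz sequences: spectral properties and applications. *Linear Algebra Appl.* **278** 91–120.

Triebel, H. (1983). *Theory of Function Spaces*. Birkhäuser, Basel.

Velasco, C. and Robinson, P. M. (2000). Whittle pseudo-maximum likelihood estimation for nonstationary time series. *J. Amer. Statist. Assoc.* **95** 1229–1243.

Whittle, P. (1960). Bounds for the moments of linear and quadratic forms in independent variables. *Theory Probab. Appl.* **5** 302–305.
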